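\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\deq}{\overset{d}{=}}
\newcommand{\beps}{\boldsymbol{\epsilon}}

\title{A short proof of the sequential Gaussian approximation for nonstationary time series in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

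\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the theorem of Mies and Steland on Gaussian couplings of partial sums of high-dimensional, nonstationary time series.
The underlying Wasserstein bound is obtained from one second moment computation, without stochastic calculus or Hermite expansions.
Dependence and local long-run covariances are handled by a single array of projections.
As by-products, the logarithmic factor is removed for all decay exponents but one, and the approximation with explicit covariances is sharpened.
\end{abstract}

\section{Introduction}

The central limit theorem and Donsker's theorem describe sums of random vectors $X_1,\ldots,X_n$ in $\R^d$ as $n$ grows and $d$ stays fixed.
When $d$ grows along with $n$, such limit statements have to give way to inequalities.
A convenient type of inequality bounds the Euclidean distance between the sums and Gaussian counterparts on the same probability space.

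One line of research concerns the full sum $n^{-1/2}\sum_{t=1}^n X_t$.
For centered iid summands of norm at most $B$, \cite{Zhai2018} bounds its quadratic Wasserstein distance to the Gaussian law by a multiple of $B\sqrt{d/n}\,\log n$.
\cite{Eldan2020} reduce the logarithm to its square root by a martingale embedding.
The logarithm is removed by \cite{Bonis2020} in the isotropic case, and by \cite{Fang2026} for independent summands with arbitrary covariances.
For time series with a nondegenerate covariance, see \cite{Liu2025}.

A second line asks for independent Gaussian vectors $Y_t$ which make the sequential error
\begin{align}
	\Delta_n(X,Y) = \left(\E\max_{k\leq n}\left|\frac{1}{\sqrt n}\sum_{t=1}^k (X_t-Y_t)\right|^2\right)^{\frac12} \label{eqn:Delta}
\end{align}
small, or for analogous bounds in probability or almost surely.
In fixed dimension, optimal rates go back to \cite{KMT1976} and \cite{Einmahl1989}.
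Versions for time series are given by \cite{Berkes2014}, \cite{Karmakar2020}, and \cite{LiWu2026}, and \cite{Fang2026} have a dimension-free bound for iid vectors with four moments.
The main theorem of \citet[Thm.~3.1]{MS2023} allows for growing dimension, dependence, nonstationarity, and singular covariances at the same time.
With many moments and fast decay of dependence, its rate is close to $\sqrt{\log n}\,(d/n)^{1/6}$, relative to the size of one summand.

The original proof, which is the only one we know of, has three parts.
It adapts the martingale embedding of \cite{Eldan2020} to non-identically distributed vectors.
It then applies two rounds of blocking, one of them with resampled copies of the time series.
Finally, it compares block covariances with long-run covariances in trace norm, and optimizes the block length again in three regimes.
Today, the first part could be replaced by the result of \cite{Fang2026}, whose proof uses the F\"ollmer process, exchangeable pairs, and a tensor Hermite expansion.

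Here, the whole theorem is derived from textbook facts, which are listed in Section~\ref{sec:prelim}.
No Gaussian approximation result is quoted.
There are two simplifications.
First, the Wasserstein bound follows from the observation that a Gaussian likelihood ratio deletes one summand from a smoothed sum.
After that, only a second moment has to be computed.
Second, we expand the time series in one array of projections.
Its column sums are the observations, its triangles are independent blocks, and its row sums supply the Gaussian covariances.
This makes the resampled copies, the trace norm estimates, and the second optimization unnecessary.
From \cite{MS2023} we keep the use of two block lengths, which builds on \cite{Csorgo1975}, and the lag-by-lag martingale bound of \cite{Liu2013}.

Sections~\ref{sec:independent} and~\ref{sec:dependent} state the results for independent and dependent summands, and indicate the origin of the ideas used.
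Section~\ref{sec:proofs} contains the proofs.

\paragraph*{Notation:}
We write $|v|$ for the Euclidean norm, $\|V\|_p=(\E|V|^p)^{1/p}$, and $\wedge,\vee$ for minimum and maximum.
The Wasserstein distance $\W(V,V')$ is the infimum of $\|V-V'\|_2$ over all couplings of the two laws; its arguments may be random vectors or laws.
For centered $V\in L_2$, we abbreviate $\cN_V=\cN(0,\Cov(V))$.
The value of $C$ may differ between occurrences, but never depends on $n$ or $d$.

\section{Strong approximation for independent summands}\label{sec:independent}

All Gaussian approximations in this paper come from the following inequality for the full sum.

\begin{theorem}\label{thm:W2}
	Let $q\geq 2$, and let $S=X_1+\ldots+X_n$ be a sum of independent, centered random vectors in $\R^d$ with finite $q$-th moments. Then
	\begin{align*}
		\W(S,\cN_S)\leq 9q\, d^{\frac12-\frac1q}\left(\sum_{i=1}^n\E|X_i|^q\right)^{\frac1q}.
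	\end{align*}
\end{theorem}

To prove it, we add a little Gaussian noise to $S$, rotate $S$ into a Gaussian vector, and bound the speed at which the law moves.
Along the way, a likelihood ratio $\Lambda_i$ shifts the Gaussian part so as to cancel the $i$-th summand.
Since $X_i$ is centered and independent of what remains, $X_i\Lambda_i$ has conditional mean zero given the current position, and can be added to the velocity for free.

\begin{remark}
	The statement of Theorem~\ref{thm:W2} is not new: it follows by truncation from \citet[Cor.~2.1]{Fang2026}, even without the factor $q$.
	Our contribution is the proof.
	Integrating the speed along a Gaussian interpolation is the method of \cite{Otto2000}.
	Adding a term of conditional mean zero is an idea of \cite{Bonis2020}, who builds this term as a Hermite series from an exchangeable pair.
	The ratio $\Lambda_i$ is a closed form of such a series, with deletion in place of exchange; see also \cite{Bonis2026}, where a Gaussian density ratio changes a covariance.
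	Exact second moments of Gaussian likelihood ratios are used by \cite{Zhai2018}, and \eqref{eqn:u-sums} below plays the role of Bessel's inequality in \cite{Fang2026}.
\end{remark}

The sequential version is Theorem~2.2 of \cite{MS2023} without its factor $\sqrt{\log n}$.
It will be a special case of Proposition~\ref{prop:blocking} below.

\begin{theorem}\label{thm:independent}
	Suppose that $X_1,\ldots,X_n$ are independent and centered in $\R^d$, with $\|X_t\|_q\leq B$ for some $q>2$.
	They can be coupled with independent $Y_t\sim\cN(0,\Cov(X_t))$ such that
	$\Delta_n(X,Y)\leq C B\,(d/n)^{\frac14-\frac1{2q}}$, where $C=C(q)$.
\end{theorem}

\section{Strong approximation for dependent summands}\label{sec:dependent}

We work in the model of \cite{MS2023}.
Let $\epsilon_i,\tilde\epsilon_i$, $i\in\Z$, be independent $U[0,1]$ variables.
Put $\beps_t=(\epsilon_t,\epsilon_{t-1},\ldots)$, and let $\tilde\beps_{t,s}$ be $\beps_t$ with $\epsilon_s$ replaced by $\tilde\epsilon_s$.
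The observations are $X_t=G_t(\beps_t)$, $t=1,\ldots,n$, with measurable kernels $G_t:\R^\infty\to\R^d$.
We always assume $\E X_t=0$ and $X_t\in L_q$ for some $q>2$.
Let $\theta_0,\theta_1,\ldots$ be bounds on the physical dependence measure of \cite{Wu2005}, that is,
\begin{align}
	\|G_t(\beps_t)-G_t(\tilde\beps_{t,t-j})\|_q\leq\theta_j,\qquad t=1,\ldots,n,\quad j\geq0. \label{eqn:theta}
\end{align}
With $\Theta>0$ and $\Gamma\geq1$, the conditions on memory and on nonstationarity are
\begin{gather}
	\text{\eqref{eqn:theta} holds with }\theta_j=\Theta\,(j\vee1)^{-\beta},\quad\text{and}\quad \max_t\|G_t(\beps_0)\|_q\leq\Theta, \tag{G.1}\label{eqn:G1}\\
	\sum_{t=2}^n\|G_t(\beps_0)-G_{t-1}(\beps_0)\|_2\leq\Gamma\,\Theta. \tag{G.2}\label{eqn:G2}
\end{gather}
The exponents of Mies and Steland are
\begin{align*}
	\chi=\begin{cases}
		\frac{q-2}{6q-4}, & \beta\geq\frac32,\\[2pt]
		\frac{(\beta-1)(q-2)}{q(4\beta-3)-2}, & 1<\beta<\frac32,
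	\end{cases}
	\qquad
	\xi=\begin{cases}
		\frac{q-2}{6q-4}, & \beta\geq3,\\[2pt]
		\frac{(\beta-2)(q-2)}{(4\beta-6)q-4}, & \frac{3q+2}{q+2}<\beta<3,\\[2pt]
		\frac12-\frac1\beta, & 2<\beta\leq\frac{3q+2}{q+2}.
	\end{cases}
\end{align*}
Set $\ell_n=\sqrt{\log n}$ if $\beta=\frac32$, and $\ell_n=1$ otherwise.

\begin{theorem}\label{thm:main}
	Assume \eqref{eqn:G1} with $q>2$ and $\beta>1$, and let $n\geq2$ and $d\leq c_0n$.
	An extension of the probability space carries independent, centered Gaussian vectors $Y_t$ with
	\begin{align}
		\Delta_n(X,Y)\leq C\Theta\,\ell_n\left(\frac dn\right)^{\chi}. \label{eqn:main-1}
	\end{align}
	The series $\Sigma_t=\sum_{h\in\Z}\Cov(G_t(\beps_0),G_t(\beps_h))$ converges absolutely.
	If \eqref{eqn:G2} also holds, there are independent $Y_t^*\sim\cN(0,\Sigma_t)$ such that, for each $\kappa\in[0,\frac12]$ with $\kappa<\frac{\beta-1}{\beta+1}$,
	\begin{align}
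		\Delta_n(X,Y^*)\leq C\Theta\left[\ell_n\left(\frac dn\right)^{\chi}+\left(\frac\Gamma n\right)^{\kappa}\right]. \label{eqn:main-2}
	\end{align}
	In particular, for $\beta>2$,
	\begin{align}
		\Delta_n(X,Y^*)\leq C\Theta\,\Gamma^{\frac12\frac{\beta-2}{\beta-1}}\left(\frac dn\right)^{\xi}. \label{eqn:main-3}
	\end{align}
	The constants depend only on $q,\beta,c_0$, and in \eqref{eqn:main-2} on $\kappa$.
\end{theorem}

\begin{remark}
	Theorem~3.1 of \cite{MS2023} asserts \eqref{eqn:main-1} with $\sqrt{\log n}$ in place of $\ell_n$, and \eqref{eqn:main-3} with an extra factor $\sqrt{\log n}$; the condition $n\geq2$ is implicit there.
	It is thus contained in Theorem~\ref{thm:main}.
	Inequality \eqref{eqn:main-2} goes further.
	It gives the covariances $\Sigma_t$ for all $\beta>1$, it keeps the exponent $\chi$, and nonstationarity enters only through a separate term.
\end{remark}

We now introduce the array on which the proof rests.
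Define $X_t$ for all $t\geq1$ by setting $G_t=G_n$ for $t>n$, and let
\begin{align*}
	\F_s=\sigma(\epsilon_s,\epsilon_{s+1},\ldots),\qquad P_s=\E(\,\cdot\,|\F_s)-\E(\,\cdot\,|\F_{s+1}),\qquad s\in\Z.
\end{align*}
The $P_s$ are mutually orthogonal projections in $L_2$.
The array has the entries $P_sX_t$, $s\leq t$, and each entry is a function of $\epsilon_s,\ldots,\epsilon_t$ only.
Its column and row sums are
\begin{align*}
	X_t=\sum_{s\leq t}P_sX_t,\qquad D_s=\sum_{t\geq s}P_sX_t\quad(s\geq1).
\end{align*}
Keeping only the entries whose indices lie in a common block of length $L$ gives independent vectors, whose sums are close both to those of the $X_t$ and to those of the $D_s$.
This leads to the following bound.

\begin{proposition}\label{prop:blocking}
	Assume \eqref{eqn:theta} with $\bar\theta=\sum_{j\geq0}\theta_j<\infty$, and let $L\in\N$.
	An extension of the probability space carries independent $Y_t\sim\cN(0,\Cov(D_t))$ such that, with $C=C(q)$,
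	\begin{align*}
		\Delta_n(X,Y)\leq C\left[\bar\theta\left(\frac{dL}n\right)^{\frac14-\frac1{2q}}+\delta_L\right],
		\qquad \delta_L=\sum_{j\geq1}\theta_j\sqrt{1\wedge\frac jL}.
	\end{align*}
\end{proposition}

To pass to the covariances $\Sigma_t$, we freeze the kernel in $D_t$ at time $t$.
The resulting vector $D_t^*$ has covariance exactly $\Sigma_t$, so it suffices to bound $\|D_t-D_t^*\|_2$.
Neither the block length nor the dimension enters this step.

\begin{remark}
	The $D_s$ are a time-reversed form of the approximating martingale differences of \cite{Gordin1969} and \cite{Hannan1973}.
	For their use in strong approximation, see \cite{Wu2007} and, for nonstationary series, \cite{WuZhou2011}.
	Blocks which are independent because they use only their own innovations also appear in \cite{LiWu2026}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

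We use four standard facts.
\begin{enumerate}
	\item[(F1)] For $p\geq2$ and martingale differences $V_1,\ldots,V_m$ in $\R^d$,
	\begin{align*}
		\Big\|\max_{k\leq m}\Big|\sum_{i\leq k}V_i\Big|\Big\|_p\leq C(p)\Big(\sum_{i\leq m}\|V_i\|_p^2\Big)^{\frac12}.
	\end{align*}
	This is the square function inequality in Hilbert space \citep{Burkholder1988}, combined with the inequalities of Doob and Minkowski.
	It also holds if $V_m,\ldots,V_1$ are martingale differences, since a partial sum is the total minus a tail sum.

	\item[(F2)] For $p\geq 2$, a centered Gaussian vector $Y$ with coordinates $Y^{(i)}$ satisfies
	$\|Y\|_p^2\leq\sum_i\|Y^{(i)}\|_p^2=C(p)\|Y\|_2^2$, by the triangle inequality in $L_{p/2}$.

	\item[(F3)] $\W$ is a metric, and its infimum is attained \citep[Ch.~4 and~6]{Villani2009}.
	Couplings can be transferred: given a pair $(V',Y')$, a vector $V\deq V'$, and a $U[0,1]$ variable $\eta$ independent of $V$, there is a measurable $f$ with $(V,f(V,\eta))\deq(V',Y')$ \citep[Thm.~6.10]{Kallenberg2002}.
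	Each application below uses a new $\eta$, independent of everything constructed before.

	\item[(F4)] If $V,V'\in L_2$ are centered and $(Y,Y')\sim\cN_{(V,V')}$, then $\|Y-Y'\|_2=\|V-V'\|_2$, as both sides depend only on the joint covariance.
	Hence $\W(\cN_V,\cN_{V'})\leq\|V-V'\|_2$.
	\cite{MS2023} use this device for truncation; we use it for every change of covariance.
\end{enumerate}

\subsection{Wasserstein bound (Theorem \ref{thm:W2})}

\begin{proof}[Proof of Theorem \ref{thm:W2}]
	We first show that
	\begin{align}
		\W(S,\cN_S)\leq(2+3q)\sqrt d\qquad\text{if all }|X_i|\leq1\text{ and }\sum_i\E|X_i|^q\leq d. \label{eqn:bounded}
	\end{align}

	\underline{Interpolation:}
	Let $\Sigma=\Cov(S)$, and let $X=(X_i)_i$, $Y\sim\cN(0,\Sigma)$, and $Z\sim\cN(0,I_d)$ be independent.
	For $\phi\in[0,\frac\pi2]$, write $c=\cos\phi$, $s=\sin\phi$, and
	\begin{align*}
		U=sY+Z,\qquad K=\Cov(U)=s^2\Sigma+I_d,\qquad W_\phi=cS+U.
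	\end{align*}
	The path $W_\phi$ leads from $S+Z$ to $Y+Z$ and has derivative $\dot W_\phi=cY-sS$.
	Since $\E(Y|U,S)=s\Sigma K^{-1}U$, its mean velocity at the point $x$ is
	\begin{align}
		v_\phi(x)=\E(\dot W_\phi\,|\,W_\phi=x)=s\,\E\big(c\Sigma K^{-1}U-S\,\big|\,W_\phi=x\big). \label{eqn:velocity}
	\end{align}
	Given $W_\phi=x$, we have $U=x-cS$, and the law of $S$ is reweighted in proportion to $p(x-cS)$, where $p$ is the density of $U$.
	As $S$ is bounded, $v$ is smooth in $(\phi,x)$ and grows at most linearly in $x$, uniformly in $\phi$.
	So $\dot x=v_\phi(x)$ generates a smooth flow of diffeomorphisms $\Phi_\phi$, with $\Phi_0$ the identity.
	For $f\in C_c^\infty(\R^d)$, the function $g_\phi=f\circ\Phi_\phi^{-1}$ is smooth, has compact support in $[0,\frac\pi2]\times\R^d$, and solves $\partial_\phi g_\phi=-v_\phi^T\nabla g_\phi$.
	Therefore
	\begin{align*}
		\frac{d}{d\phi}\E g_\phi(W_\phi)=\E\big[(\dot W_\phi-v_\phi(W_\phi))^T\nabla g_\phi(W_\phi)\big]=0.
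	\end{align*}
	This means that $\Phi_\phi(W_0)\deq W_\phi$, and Minkowski's inequality gives
	\begin{align}
		\W(S,\cN_S)\leq2\|Z\|_2+\|\Phi_{\pi/2}(W_0)-W_0\|_2\leq2\sqrt d+\int_0^{\pi/2}\|v_\phi(W_\phi)\|_2\,d\phi. \label{eqn:speed}
	\end{align}

	\underline{Deleting a summand:}
	Fix $\phi>0$ and put $u_{ij}=X_i^TK^{-1}X_j$, so that $|u_{ij}|\leq1$. Let
	\begin{align*}
		\Lambda_i=\frac{p(U+cX_i)}{p(U)}=\exp\Big(-cX_i^TK^{-1}U-\tfrac12c^2u_{ii}\Big).
	\end{align*}
	Given $X$, weighting by $\Lambda_i$ turns the law of $U$ into that of $U-cX_i$.
	Moreover, $W_\phi-cX_i$ is independent of $X_i$.
	Thus, for bounded measurable $f$,
	\begin{align*}
		\E[X_i\Lambda_if(W_\phi)]=\E[X_if(W_\phi-cX_i)]=0.
	\end{align*}
	We may therefore add $\sum_iX_i\Lambda_i$ inside the last expectation in \eqref{eqn:velocity}, which yields
	\begin{align*}
		v_\phi(W_\phi)=s\,\E(R\,|\,W_\phi),\qquad R=\sum_iX_i(\Lambda_i-1)+c\Sigma K^{-1}U.
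	\end{align*}

	\underline{The second moment:}
	The Gaussian identities
	\begin{align*}
		\E[(\Lambda_i-1)(\Lambda_j-1)\,|\,X]=e^{c^2u_{ij}}-1,\qquad \E[(\Lambda_i-1)U\,|\,X]=-cX_i
	\end{align*}
	show, on expanding the square, that
	\begin{align*}
		\E|R|^2=\sum_{i,j}\E\big[X_i^TX_j(e^{c^2u_{ij}}-1)\big]-c^2\tr(\Sigma K^{-1}\Sigma).
	\end{align*}
	The trace equals $\sum_{i,j}\tr(\Cov(X_i)K^{-1}\Cov(X_j))$.
	Here the terms with $i=j$ are nonnegative, and those with $i\neq j$ equal $\E[X_i^TX_ju_{ij}]$.
	Since $|e^u-1-u|\leq u^2$ for $|u|\leq1$, and $|X_i|\leq 1$,
	\begin{align*}
		\E|R|^2&\leq\sum_i\E\big[|X_i|^2(e^{c^2u_{ii}}-1)\big]+\sum_{i\neq j}\E\big[X_i^TX_j(e^{c^2u_{ij}}-1-c^2u_{ij})\big]\\
		&\leq2\sum_i\E\big[|X_i|u_{ii}\big]+\sum_{i\neq j}\E\big[|X_i|u_{ij}^2\big].
	\end{align*}
	Because $K-s^2\Sigma$ is positive definite,
	\begin{align}
		\sum_{j:\,j\neq i}\E(u_{ij}^2|X_i)\leq X_i^TK^{-1}\Sigma K^{-1}X_i\leq\frac{u_{ii}}{s^2},
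		\qquad\sum_i\E u_{ii}=\tr(K^{-1}\Sigma)\leq\frac d{s^2}. \label{eqn:u-sums}
	\end{align}
	By H\"older's inequality and $u_{ii}^{q/(q-1)}\leq u_{ii}$, it follows that
	\begin{align*}
		\|v_\phi(W_\phi)\|_2^2\leq s^2\E|R|^2&\leq3\sum_i\E\big[|X_i|u_{ii}\big]\\
		&\leq3\Big(\sum_i\E|X_i|^q\Big)^{\frac1q}\Big(\sum_i\E u_{ii}\Big)^{1-\frac1q}\leq3d\,s^{\frac2q-2}.
	\end{align*}
	As $s\geq2\phi/\pi$, the integral in \eqref{eqn:speed} is at most $\frac\pi2q\sqrt{3d}\leq3q\sqrt d$. This proves \eqref{eqn:bounded}.

	\underline{Truncation:}
	In the general case, unless all $X_i$ vanish, rescale so that $\sum_i\E|X_i|^q=2^{-q}d$.
	The asserted bound is then $\frac92q\sqrt d$.
	Let $\bar X_i$ be $X_i\mathbf 1\{|X_i|\leq\frac12\}$ minus its mean, and $\bar S=\sum_i\bar X_i$.
	Then $|\bar X_i|\leq1$ and $\|\bar X_i\|_q\leq2\|X_i\|_q$, so \eqref{eqn:bounded} applies to $\bar S$. Also,
	\begin{align*}
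		\|S-\bar S\|_2^2\leq\sum_i\E\big[|X_i|^2\mathbf 1\{|X_i|>\tfrac12\}\big]\leq2^{q-2}\sum_i\E|X_i|^q=\frac d4.
	\end{align*}
	By (F4), $\W(S,\cN_S)\leq\W(\bar S,\cN_{\bar S})+2\|S-\bar S\|_2\leq(3+3q)\sqrt d\leq\frac92q\sqrt d$.
\end{proof}

\subsection{Moment bound for the array}

In this subsection and the next, we assume \eqref{eqn:theta} with $\bar\theta<\infty$, and $C=C(q)$.
For $s\leq h$, we have $P_sG_t(\beps_h)=\E(G_t(\beps_h)-G_t(\tilde\beps_{h,s})\,|\,\F_s)$, and $\E(G_t(\beps_h)|\F_{h+1})=0$.
Jensen's inequality, shift invariance of the innovations, and martingale convergence give
\begin{align}
	\|P_sG_t(\beps_h)\|_q\leq\theta_{h-s},\qquad G_t(\beps_h)=\sum_{s\leq h}P_sG_t(\beps_h). \label{eqn:expansion}
\end{align}
In particular, the column sums of the array are the $X_t$, and $\|D_s\|_q\leq\bar\theta$.

\begin{lemma}\label{lem:array}
	Let $\A$ be a set of pairs $(s,t)$ with $t\geq1$ and $s\leq t$.
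	Suppose that at most $m_j$ of them have lag $t-s=j$, where $\sup_jm_j<\infty$. Then
	\begin{align*}
		\bigg\|\sup_k\Big|\sum_{(s,t)\in\A,\ t\leq k}P_sX_t\Big|\bigg\|_q\leq C\sum_{j\geq0}\theta_j\sqrt{m_j}.
	\end{align*}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem:array}]
	The sum over $\A$ converges absolutely by \eqref{eqn:expansion}.
	The terms of a fixed lag $j$, listed by decreasing $s$, are martingale differences with $L_q$ norm at most $\theta_j$.
	Apply (F1) to each lag and sum over $j$.
\end{proof}

\subsection{Blocking (Proposition \ref{prop:blocking})}

\begin{proof}[Proof of Proposition \ref{prop:blocking}]
	Put $a=\frac12-\frac1q$, $\rho=\sqrt{dL/n}$, and $\tau=\bar\theta\rho^a+\delta_L$. We have to achieve $\Delta_n(X,Y)\leq C\tau$.
	Any independent $Y_t\sim\cN_{D_t}$, however they are coupled with the $X_t$, satisfy
	\begin{align}
		\bigg\|\max_{k\leq m}\Big|\sum_{t=h+1}^{h+k}(X_t-Y_t)\Big|\bigg\|_q\leq C\bar\theta\sqrt m,\qquad h\geq0,\ m\geq1. \label{eqn:crude}
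	\end{align}
	This follows from Lemma~\ref{lem:array} with $m_j=m$ for the $X_t$, and from (F1) and (F2) for the $Y_t$.
	It settles the case $\rho>1$.
	For $\rho\leq1$, let $N=\lceil d/\rho\rceil$, $H=NL$, and $M=\lceil n/H\rceil$, so that
	\begin{align}
		\frac dN\leq\rho,\qquad\frac1M\leq\frac Hn\leq2\rho,\qquad n\leq MH\leq3n. \label{eqn:sizes}
	\end{align}

	\underline{Independent triangles:}
	Divide $\{1,\ldots,MH\}$ into consecutive long blocks $I_1,\ldots,I_M$ of length $H$, and each of these into $N$ consecutive short blocks $J$ of length $L$. Set
	\begin{align*}
		\zeta_J=\sum_{s,t\in J,\ s\leq t}P_sX_t,\qquad T_r=\sum_{J\subset I_r}\zeta_J.
	\end{align*}
	The $\zeta_J$ are centered, and they are independent because $\zeta_J$ is a function of $(\epsilon_s)_{s\in J}$.
	Lemma~\ref{lem:array} gives $\|\zeta_J\|_q\leq C\bar\theta\sqrt L$.
	For each $J$, exactly $j\wedge L$ pairs of lag $j$ have $t\in J$ and $s\notin J$, and as many have $s\in J$ and $t\notin J$.
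	Applied with $m_j=MN(j\wedge L)$ and with $m_j=N(j\wedge L)$, the lemma therefore yields
	\begin{align}
		\bigg\|\max_{k\leq M}\Big|\sum_{t=1}^{kH}X_t-\sum_{r=1}^kT_r\Big|\bigg\|_2\leq C\sqrt{MH}\,\delta_L,
		\qquad\Big\|\sum_{s\in I_r}D_s-T_r\Big\|_2\leq C\sqrt H\,\delta_L. \label{eqn:leftover}
	\end{align}

	\underline{Coupling the long blocks:}
	The $D_s=P_sD_s$ are uncorrelated, so $\sum_{s\in I_r}D_s$ has covariance $Q_r=\sum_{s\in I_r}\Cov(D_s)$.
	Apply Theorem~\ref{thm:W2} to $T_r$, and then (F4) with the second bound in \eqref{eqn:leftover}. In view of \eqref{eqn:sizes},
	\begin{align*}
		\W\big(T_r,\cN(0,Q_r)\big)\leq Cd^aN^{\frac1q}\,\bar\theta\sqrt L+C\sqrt H\,\delta_L\leq C\sqrt H\,\tau.
	\end{align*}
	By (F3), construct from $T_r$ a vector $Z_r\sim\cN(0,Q_r)$ which attains this distance.
	Again by (F3), construct from $Z_r$ independent $Y_t\sim\cN_{D_t}$, $t\in I_r$, with sum $Z_r$.
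	The tuples $(T_r,(Y_t)_{t\in I_r})$ are independent for different $r$.
	Hence all $Y_t$ are independent, and (F1) gives
	\begin{align*}
		\Big\|\max_{k\leq M}\Big|\sum_{r\leq k}(T_r-Z_r)\Big|\Big\|_2\leq C\sqrt{MH}\,\tau.
	\end{align*}
	Together with the first bound in \eqref{eqn:leftover}, this shows that the maximum of $|\sum_{t\leq k}(X_t-Y_t)|$ over $k=H,2H,\ldots,MH$ has $L_2$ norm at most $C\sqrt{MH}\,\tau$.

	\underline{Inside the long blocks:}
	By \eqref{eqn:crude} and \eqref{eqn:sizes}, bounding a maximum of $q$-th powers by their sum,
	\begin{align*}
		\bigg\|\max_{0\leq r<M}\max_{k\leq H}\Big|\sum_{t=rH+1}^{rH+k}(X_t-Y_t)\Big|\bigg\|_q
		\leq CM^{\frac1q}\,\bar\theta\sqrt H=C\sqrt{MH}\,\bar\theta M^{-a}\leq C\sqrt{MH}\,\tau.
	\end{align*}
	Adding the two errors and using $MH\leq3n$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:independent}]
	Realize $X_t$ as a function of $\epsilon_t$ alone.
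	Then $D_t=X_t$, and \eqref{eqn:theta} holds with $\theta_0=2B$ and $\theta_j=0$ for $j\geq1$.
	Take $L=1$ in Proposition~\ref{prop:blocking}.
\end{proof}

\subsection{Rates and covariances for time series (Theorem \ref{thm:main})}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	By scaling, assume $\Theta=1$. Then $\bar\theta\leq C$.

	\underline{Block length:}
	Let $\alpha=\frac{q-2}{4q}$ and $\gamma=(\beta-1)\wedge\frac12$, so that $\frac1\chi=\frac1\alpha+\frac1\gamma$.
	Apply Proposition~\ref{prop:blocking} with $L=\lceil\ell_n^2(n/d)^{\chi/\gamma}\rceil$.
	Since $d\leq c_0n$ and $n\geq2$, rounding up costs only a constant factor, and
	\begin{align*}
		(dL/n)^\alpha\leq C\ell_n^{2\alpha}(d/n)^\chi\leq C\ell_n(d/n)^\chi.
	\end{align*}
	The remainder $\delta_L=L^{-1/2}\sum_{j=1}^Lj^{1/2-\beta}+\sum_{j>L}j^{-\beta}$ is at most $CL^{-\gamma}$ if $\beta\neq\frac32$.
	If $\beta=\frac32$, it is at most $CL^{-1/2}\log(2L)\leq CL^{-1/2}\log n$.
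	In both cases $\delta_L\leq C\ell_n(d/n)^\chi$, and \eqref{eqn:main-1} follows.

	\underline{Freezing the kernel:}
	Fix $t$, and let $A_j=P_tG_t(\beps_{t+j})$, which vanishes for $j<0$. Put $D_t^*=\sum_{j\geq0}A_j$.
	By \eqref{eqn:expansion}, orthogonality, and shift invariance,
	\begin{align*}
		\Cov(G_t(\beps_0),G_t(\beps_h))=\sum_{j\geq0}\E\big[P_{-j}G_t(\beps_0)\,(P_{-j}G_t(\beps_h))^T\big]=\sum_{j\geq0}\E[A_jA_{j+h}^T].
	\end{align*}
	As $\sum_j\|A_j\|_2\leq\bar\theta$, the sum over $h\in\Z$ converges absolutely, and $\Sigma_t=\Cov(D_t^*)$.

	By (F3), construct $Y_t^*$ from $Y_t$ so that $(Y_t,Y_t^*)\sim\cN_{(D_t,D_t^*)}$.
	These pairs are independent, $Y_t^*\sim\cN(0,\Sigma_t)$, and by (F4),
	\begin{align*}
		\|Y_t-Y_t^*\|_2=\|D_t-D_t^*\|_2\leq\sum_{j\geq1}b_{t,j},\qquad b_{t,j}=\|P_t(G_{t+j}-G_t)(\beps_{t+j})\|_2.
	\end{align*}
	From \eqref{eqn:expansion} we get $b_{t,j}\leq2j^{-\beta}$.
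	Also $b_{t,j}\leq\|G_{t+j}(\beps_0)-G_t(\beps_0)\|_2$, so that \eqref{eqn:G2} gives $\sum_{t=1}^nb_{t,j}\leq j\Gamma$, each increment of the kernel being counted at most $j$ times.
	Since $0\leq 2\kappa\leq1$,
	\begin{align*}
		\frac1n\sum_{t=1}^nb_{t,j}^2\leq4j^{-2\beta}\left(1\wedge\frac{j^{\beta+1}\Gamma}n\right)\leq4j^{-2\beta}\left(\frac{j^{\beta+1}\Gamma}n\right)^{2\kappa}.
	\end{align*}
	Now (F1) and Minkowski's inequality yield
	\begin{align*}
		\Delta_n(Y,Y^*)\leq C\sum_{j\geq1}\bigg(\frac1n\sum_{t=1}^nb_{t,j}^2\bigg)^{\frac12}\leq C\left(\frac\Gamma n\right)^\kappa\sum_{j\geq1}j^{\kappa(\beta+1)-\beta}.
	\end{align*}
	The series converges because $\kappa<\frac{\beta-1}{\beta+1}$. Adding \eqref{eqn:main-1} proves \eqref{eqn:main-2}.

	\underline{Comparing exponents:}
	Let $x=\beta-2>0$ and $\kappa=\frac12\frac{\beta-2}{\beta-1}=\frac x{2x+2}$.
	This choice is admissible, as $\kappa<\frac12$ and $\kappa<\frac{x+1}{x+3}$. We have
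	\begin{align*}
		\frac1\chi=\frac1\alpha+2,\qquad\frac1\kappa=2+\frac2x,\qquad
		\frac1\xi=\begin{cases}
			\frac1\alpha+2, & x\geq1,\\[2pt]
			\frac1\alpha+\frac2x, & \frac{q-2}{q+2}<x<1,\\[2pt]
			2+\frac4x, & x\leq\frac{q-2}{q+2}.
		\end{cases}
	\end{align*}
	Since $\frac1\alpha>4$, and $\frac4x>\frac1\alpha$ in the last range, $\xi\leq\chi\wedge\kappa$ in all three cases.
	Thus $(d/n)^\chi\leq C(d/n)^\xi$ and $n^{-\kappa}\leq(d/n)^\xi$.
	With $\ell_n=1$ and $\Gamma\geq1$, inequality \eqref{eqn:main-2} implies \eqref{eqn:main-3}.
\end{proof}

\end{document}
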